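\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\ess}{{\rm ess}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fredholm Criteria, Spectral Gaps, Noncommutative Residues]
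{Fredholm Criteria, Spectral Gaps, and Noncommutative Residues for Free Groups of Quantized Canonical Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider algebras $\mathscr A$ of finite sums
$$D=\sum U_gA_g,$$
where the $A_g$ are pseudodifferential operators, either of Shubin type on $\R^n$ or on a closed manifold, and $U$ is a unitary representation of a free group by quantized canonical transformations.

We show that, after an arbitrarily small smooth random perturbation of the generators, the norm closure of $\mathscr A$ modulo compact operators is almost surely the reduced crossed product. Hence $D$ is Fredholm if and only if its trajectory symbols are uniformly invertible. The action need not be amenable.

On $\R^n$ it follows that the noncommutative residue determines the essential spectrum, and that the generators converge strongly to the regular representation on the eigenspaces of the harmonic oscillator. On a closed connected manifold, almost every perturbation of a pair of volume preserving diffeomorphisms is ergodic and has a spectral gap in $L^2$, with the essential spectrum of the regular tree.
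\end{abstract}

\tableofcontents

\section{Introduction}

Index theory starts from the fact that the Fredholm property of a pseudodifferential operator can be read off its principal symbol. For operators
\begin{equation}\label{eq_D}
D=\sum_{g\in G}U_gA_g,
\end{equation}
in which a discrete group $G$ acts by shifts or by quantized canonical transformations $U_g$, the corresponding question is not settled. The symbol of $D$ lies in a crossed product $C(X)\rtimes G$, where $X$ is the cosphere bundle, and there is more than one norm in which one may try to invert it.

Savin, Schrohe and Sternin \cite{SSS} showed that invertibility in the full crossed product is sufficient for the Fredholm property. For topologically free actions, invertibility in the reduced crossed product is necessary, cf.\ \cite{AS}. The second condition is concrete. It asks for the uniform invertibility of the \emph{trajectory symbols} $\sigma_z(D)$, $z\in X$, which are difference operators on $\ell^2(G)$. If the group, or just the action, is amenable, the two crossed products agree, and one obtains the criterion of Antonevich and Lebedev \cite{AL}; see \cite{BNSS}, \cite{BSS} for recent developments. We know of no earlier symbolic criterion for a topologically free action which is not amenable.

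The difficulty is already present in the algebra on $\R^n$ studied by Savin and Schrohe \cite{SS}. It is generated by the Shubin operators, the Heisenberg-Weyl operators $T_w$, $w\in\C^n$, and the metaplectic operators $R_g$, $g\in\U(n)$. Their trace expansions and residues describe spectra on average, but cannot exclude exceptional eigenvalues of density zero. For instance, let $g_1,\dots,g_d\in\U(n)$, $d\ge2$, generate a free group, and put
\begin{equation}\label{eq_D0}
D_0=1-\frac1{2d}\sum_{s=1}^d\big(R_{g_s}+R_{g_s}^{-1}\big).
\end{equation}
The trajectory symbols of $D_0$ are invertible by Kesten's theorem \cite{Ke}. If the $g_s$ lie in $\SO(n)$, then $D_0$ nevertheless annihilates all radial functions. If they lie in $\SU(2)$, deciding whether $D_0$ is Fredholm is the spectral gap problem of Lubotzky, Phillips and Sarnak \cite{LPS} and Gamburd, Jakobson and Sarnak \cite{GJS}, solved for algebraic entries by Bourgain and Gamburd \cite{BG}.

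In the present article we show that, among quantized canonical transformations, the trajectory symbols almost always give the right answer. We start from arbitrary unitary generators and subject them to an explicit random perturbation which is as small in $C^\infty$ as we wish. Then, almost surely, all zero order operators \eqref{eq_D} in the resulting algebra satisfy
\begin{equation}\label{eq_main}
\|D\|_\ess=\sup_{z\in X}\|\sigma_z(D)\|,
\end{equation}
where $\|\cdot\|_\ess$ is the norm modulo compact operators. This holds for the generators $R_gT_w$ on $\R^n$, for quantized canonical transformations on a closed manifold, and for shifts by diffeomorphisms, with or without an invariant volume. In the first case the perturbed action preserves a probability measure and is therefore never amenable.

We deduce two further results. On $\R^n$ the noncommutative residue localized at the identity gives a faithful trace modulo compact operators, and so determines the essential spectrum. If no Heisenberg-Weyl operators are present, the representations on the eigenspaces of the harmonic oscillator converge strongly to the regular representation. This is the kind of convergence established for independent random matrices by Haagerup and Thorbj\o rnsen \cite{HT} and Bordenave and Collins \cite{BC}. Here, all the matrices quantize one fixed classical system.

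Moreover, almost every perturbation of $d\ge2$ volume preserving diffeomorphisms of a closed connected manifold is ergodic. The averaging operator on $L^2$ has a spectral gap, and its essential spectrum is
$$\big[-\sqrt{2d-1}/d,\ \sqrt{2d-1}/d\,\big].$$
In particular, a $C^\infty$-generic volume preserving pair is ergodic. This may be compared with the stable ergodicity near rotations of even-dimensional spheres due to Dolgopyat and Krikorian \cite{DK}, and with the essential spectral gap in Sobolev spaces of small positive order which DeWitt and Dolgopyat \cite{DD} derive from a coexpansion hypothesis. We need no hypothesis on the unperturbed maps. On the other hand, we make no assertion about stability, and our perturbations leave the group $\U(n)$, so that the spectral gap problem for \eqref{eq_D0} itself is not decided here.

The proof of \eqref{eq_main} rests on a quantized version of the inequality of Haagerup \cite{Ha} and Buchholz \cite{Bu}. That inequalities of this type lead to strong convergence is known, see Magee and de la Salle \cite{MS}. The closest precedents for our estimate concern random signings of finite graphs: the work of Bilu and Linial \cite{BL}, and especially that of Mohanty, O'Donnell and Paredes \cite{MOP} and O'Donnell and Wu \cite{OW}, from which we take the condition that small balls contain at most one cycle. Their trace method counts paths in a graph. In phase space the cells overlap, and such a count would lose an exponential factor. Instead, we decouple the middle letter of a word by a random selection, in the manner of Bourgain and Tzafriri \cite{BT}, and apply the noncommutative Khintchine inequality. This halves the length of the word, and a bounded number of halvings is enough. The condition on cycles is verified by a perturbation argument in the spirit of Kaloshin and Hunt \cite{KH}, combined with Stallings foldings \cite{St}.

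\medskip
{\bf Structure of the article.} Section \ref{sect_classes} introduces the operators and the random perturbation. The main result, Theorem \ref{thm_main}, is proved in Section \ref{sect_norm}. Section \ref{sect_gap} treats spectral gaps and ergodicity, and Section \ref{sect_res} the residue and strong convergence. The appendix contains the estimate on almost fixed points used in Section \ref{sect_norm}.

\section{Operator Classes}\label{sect_classes}

\subsection*{Pseudodifferential operators}
We treat two settings together. On a closed Riemannian manifold $M$ we let $\cH$ be the space of $L^2$ half-densities, $\Lambda=(1+\Delta)^{1/2}$ and $X=S^*M$. On $\R^n$ we let $\cH=L^2(\R^n)$, $\Lambda=H_0=\frac12(|x|^2-\Delta)$ and $X=S^{2n-1}$; the \emph{order} of an operator will then mean half of its Shubin order. In both cases $\Lambda$ has order one, and we identify $X$ with the set where its principal symbol equals one. The number of eigenvalues of $\Lambda$ below $\lambda$ grows polynomially in $\lambda$. We write $\cH^\sigma$ for the Sobolev scale of $\Lambda$, $\cK$ for the compact operators, and $\Psi^0$ for the classical operators of order zero.

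Fix a continuous linear quantization $\Op:C^\infty(X)\to\Psi^0$ with $\Op(1)=1$ and $\Op(\bar a)=\Op(a)^*$. A real function $H\in C^\infty(X)$ extends to a homogeneous Hamiltonian of order one. It generates a flow on the space of rays $X$, with vector field $v_H$. Let $P_H$ be a selfadjoint first order quantization of $H$, depending linearly and continuously on $H$. On $\R^n$ we use the Weyl quantization with a radial excision function. On $M$, when we work with shifts, $H$ is linear in the fibers and $P_H$ is $-i$ times the Lie derivative. By the symbolic calculus,
\begin{align}
&\Op(a)\Op(b)-\Op(ab),\quad i[P_H,\Op(a)]-\Op(v_Ha)&&\text{have order }-1,\label{calc1}\\
&P_H\Op(a)-\Op(Ha)\Lambda,\quad[\Lambda,\Op(a)],\quad[\Lambda,P_H]\Lambda^{-1}&&\text{have order }0.\label{calc2}
\end{align}
The finitely many Sobolev norms of these operators that we use are bounded by products of the $C^N$-norms of the symbols involved, for some fixed $N$.

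\subsection*{Quantized canonical transformations}
Let $\F$ be the free group on generators $s=s_1,\dots,s_d$, $d\ge2$, with word length $|g|$. To each generator we assign a unitary operator $\Phi_s$. We distinguish four cases, each with a closed manifold $Y$ and a fibration $X\to Y$.
\begin{enumerate}\renewcommand{\labelenumi}{(\Roman{enumi})}
\item The $\Phi_s$ quantize homogeneous canonical transformations of $T^*M\setminus0$, and $Y=X$.
\item The $\Phi_s$ are the shift operators of diffeomorphisms of $M$, and $Y=M$.
\item As in (II), but $\dim M\ge2$ and the diffeomorphisms preserve a volume form.
\item $\Phi_s=R_{g_s}T_{w_s}$ on $\R^n$, $n\ge2$, and $Y=\C P^{n-1}$. Here $R_g$ is the metaplectic lift of $g\in\U(n)$, and $T_wu(x)=e^{ikx-iak/2}u(x-a)$ for $w=a-ik\in\C^n$, see \cite[Section 2]{SS}.
\end{enumerate}
In all cases $\Phi_s^{\pm1}$ is bounded on the spaces $\cH^\sigma$. By Egorov's theorem there is a diffeomorphism $c_s$ of $X$, which descends to $Y$, such that $\Phi_s^*\Op(a)\Phi_s-\Op(a\circ c_s)$ has order $-1/2$. We denote a map on $X$ and the induced map on $Y$ by the same letter, and view functions on $Y$ as functions on $X$.

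Choose Hamiltonians $H_1,\dots,H_q$ without a common zero on $X$, whose vector fields descend to $Y$ and span $TY$. In (I) any sufficiently large family will do. In (II) we take the symbols of spanning vector fields, and in (IV) a basis of the Hermitian forms on $\C^n$. In these cases we put $H_i[\theta]=\theta H_i$ for real $\theta\in C^\infty(Y)$. In (III) we take the symbols of spanning vector fields $v$ with $\iota_v\vol=d\eta$, and obtain $H_i[\theta]$ by replacing $\eta$ with $\theta\eta$. In every case $H_i[\theta]$ is supported over $\supp\theta$, it equals $H_i$ over open sets where $\theta=1$, and its flow descends to $Y$.

\subsection*{The random perturbation}
Fix a large integer $m_0$ and a Riemannian metric on $Y$. For $m\ge m_0$ let
$$\rho_m=2^{-m},\qquad\eps_m=m^{-m}.$$
Choose a maximal $\rho_m$-separated set $\{y_\alpha\}\subset Y$, and denote by $B_\alpha(c)$ the open ball of radius $c\rho_m$ about $y_\alpha$. Pick $0\le\theta_\alpha\le1$, equal to one on $B_\alpha(3)$ and supported in $B_\alpha(4)$, with derivatives of order $j$ bounded by $C_j\rho_m^{-j}$. Let $I_m$ be the set of pairs $\beta=(\alpha,i)$, $1\le i\le q$. We write $H_\beta=H_i[\theta_\alpha]$, $P_\beta=P_{H_\beta}$, and $\varphi_\beta^t$ for the flow. The disjoint union of the $I_m$ is ordered first by $m$, then by $\alpha$, then by $i$.

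Let $t_{s,\beta}$ be independent random variables, with $t_{s,\beta}$ uniformly distributed in $[-\eps_m,\eps_m]$ for $\beta\in I_m$. We call these the variables of \emph{scale} $m$. Define
\begin{equation}\label{eq_U}
U_s=\Phi_s\prod_\beta e^{-it_{s,\beta}P_\beta},\qquad
f_s=c_s\circ\prod_\beta\varphi_\beta^{t_{s,\beta}},
\end{equation}
where $\beta$ increases from left to right. Thus the finer scales act first.

\begin{lemma}\label{lem_basic}
The following holds uniformly in the variables $t_{s,\beta}$.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item The products \eqref{eq_U} converge strongly and in $C^\infty$, respectively. All subproducts and their inverses are bounded on $\cH^\sigma$, $|\sigma|\le1$, respectively in every $C^j$.
\item $\|(U_s^*\Op(a)U_s-\Op(a\circ f_s))\Lambda^{1/2}\|\le C\|a\|_{C^N}$ for a suitable $N$.
\item A subproduct $W$ of factors of scales $\ge m$ satisfies
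$$\|[W,\Op(a)]\|\le\eps_me^{Cm}\|a\|_{C^N}.$$
The corresponding diffeomorphism moves points by at most $\eps_me^{Cm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cardinality of $I_m$ and the norms $\|H_\beta\|_{C^j}$, $\beta\in I_m$, grow at most exponentially in $m$. Hence
\begin{equation}\label{eq_sum}
\sum_{m'\ge m}\sum_{\beta\in I_{m'}}|t_{s,\beta}|\,\|H_\beta\|_{C^j}\le\eps_me^{C_jm}.
\end{equation}
Gronwall's lemma gives the statements on diffeomorphisms. Together with \eqref{calc2}, it also shows that $e^{-itP_H}$ has norm at most $\exp(C|t|\|H\|_{C^N})$ on $\cH^\sigma$. As a map $\cH^1\to\cH$ this operator differs from the identity by $O(|t|\|H\|_{C^N})$, and (a) follows.

Differentiate $e^{i\tau P_\beta}\Op(a\circ\varphi_\beta^{t-\tau})e^{-i\tau P_\beta}$ in $\tau$ and use \eqref{calc1}. This bounds the remainder in Egorov's theorem for one factor by $C|t|\|H_\beta\|_{C^N}\|a\|_{C^N}$. Summing with \eqref{eq_sum} we get (b). Finally, (c) follows from $\|[e^{-itP},A]\|\le|t|\|[P,A]\|$.
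\end{proof}

We take $m_0$ so large that the displacement in (c) is less than $\rho_m$. As $m_0\to\infty$, $f_s$ tends to $c_s$ in $C^\infty$. Running the flows one after the other, we see from \eqref{eq_sum} that $\Phi_s^{-1}U_s$ is the propagator of a smooth time-dependent Hamiltonian. So $U_s$ is again a quantized canonical transformation. In (II) and (III) it is the shift operator of $f_s$, and in (III) and (IV) the map $f_s$ preserves the volume of $M$ and of $S^{2n-1}$, respectively.

\subsection*{Trajectory symbols}
The generators define a unitary representation $g\mapsto U_g$ and an action $g\mapsto f_g$ of $\F$. Let $\scrA$ be the algebra of all finite sums $D=\sum U_gA_g$ with $A_g\in\Psi^0$, and $\overline\scrA$ its norm closure. If $a_g$ is the principal symbol of $A_g$, the \emph{trajectory symbol} at $z\in X$ is the operator on $\ell^2(\F)$ given by
$$\sigma_z(D)\delta_{g'}=\sum_ga_g(f_{g'}z)\,\delta_{gg'}.$$
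The completion of the algebraic crossed product in the norm $\sup_z\|\sigma_z(\cdot)\|$ is the reduced crossed product $C(X)\rtimes_r\F$.

\section{The Essential Norm}\label{sect_norm}

\begin{theorem}\label{thm_main}
In each of the cases {\rm(I)--(IV)}, and for every choice of the $\Phi_s$, the following holds almost surely.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item Every $D\in\scrA$ satisfies $\|D\|_\ess=\sup_z\|\sigma_z(D)\|$. The symbol map extends to an isomorphism
$$\overline\scrA/\cK\cong C(X)\rtimes_r\F.$$
\item A square matrix $D$ over $\overline\scrA$ is Fredholm if and only if all $\sigma_z(D)$ are invertible and $\sup_z\|\sigma_z(D)^{-1}\|<\infty$.
\end{enumerate}
\end{theorem}

We need the following information on the classical action. It is proved in the appendix.

\begin{proposition}\label{prop_fixed}
Almost surely:
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
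\item For all sufficiently large $r$ and all $y\in Y$, the elements $g$ with
$$|g|\le r,\qquad\dist(f_gy,y)\le\exp(-\exp(\log^4r))$$
commute with each other. In particular, all stabilizers in $Y$ are cyclic.
\item The action on $X$ is topologically free.
\end{enumerate}
\end{proposition}

It suffices to prove that, for fixed smooth coefficients $a_g$, the operator $D=\sum U_g\Op(a_g)$ almost surely satisfies
\begin{equation}\label{eq_upper}
\|D\|_\ess\le\sup_z\|\sigma_z(D)\|.
\end{equation}
Indeed, both sides are continuous in the supremum norms of the $a_g$. So a countable dense set of coefficients gives \eqref{eq_upper} for all $D$ at once, and hence a surjective homomorphism $C(X)\rtimes_r\F\to\overline\scrA/\cK$ which is injective on $C(X)$. For a topologically free action every nonzero ideal of the reduced crossed product meets $C(X)$, see \cite{AS}. This yields (a). Part (b) follows, since $\bigoplus_z\sigma_z$ is faithful and invertibility is preserved under passage to $C^*$-subalgebras. The proof of \eqref{eq_upper} takes seven steps.

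\subsubsection*{Step $1$. Working at one scale}
Let $m$ be large and put
$$\rho=\rho_m,\qquad\eps=\eps_m,\qquad r=\lceil\log^2m\rceil.$$
Until Step 7 we fix all variables of scales other than $m$, and $\E$ is the expectation over those of scale $m$. Let $h_s$ be the map obtained from $f_s$ by setting the variables of scale $m$ equal to zero. It defines an action $g\mapsto h_g$ which is now not random.

A quantity is \emph{moderate} if it is $O(e^{Cm})$ for some $C$, and \emph{negligible} if it is $O(e^{-Cm})$ for every $C$. Both notions are understood uniformly in the $t_{s,\beta}$ and all other auxiliary data. A matrix-valued function is moderate if the size of the matrix and each of its $C^j$-norms are. We write $A\approx B$ if $\|A-B\|$ is negligible, and $x\preceq y$ if $x\le y$ up to a negligible error.

The number $\eps$ is negligible, while $e^{Cr}=e^{o(m)}$. For $|g|\le3r$ the maps $f_g$ and $h_g$ have $C^j$-norms at most $e^{C_jr}$, and their distance is negligible. By Proposition \ref{prop_fixed}(a), the following condition therefore holds almost surely for all large $m$:
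\begin{equation}\label{cond}
\begin{gathered}
\text{For each $y\in Y$, the elements $g$ with $|g|\le3r$ and}\\
\text{$\dist(h_gy,y)\le\rho^{1/2}$ lie in a cyclic subgroup of $\F$.}
\end{gathered}
\end{equation}
It does not involve the variables of scale $m$. We assume it until Step 7.

\subsubsection*{Step $2$. Rules of calculation}
Choose a smooth nondecreasing function $\omega$ with $\omega=0$ on $]-\infty,1]$ and $\omega=1$ on $[2,\infty[$. Set
$$\chi=\omega(\eps^2\Lambda)-\omega(\eps^5\Lambda),\qquad
\tilde\chi=\omega(2\eps^2\Lambda)-\omega(\eps^5\Lambda/2),$$
so that $\tilde\chi\chi=\chi$. Define
$$Q(a)=\tilde\chi\Op(a)\tilde\chi,\qquad T_s=\chi U_s\chi,\qquad T_{s^{-1}}=T_s^*.$$
For $g\in\F$ let $T_g$ be the product along the reduced word of $g$. It is a contraction. For $S\subset I_m$ denote by $T_s^S$ the operator $T_s$ with $t_{s,\beta}$ replaced by zero for all $\beta\in S$.

\begin{lemma}\label{lem_rules}
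For moderate matrix-valued $a$ and $b$ we have the following relations, together with their adjoints.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item $\|Q(a)\|\preceq\sup\|a\|$.
\item $Q(a)T_s\approx T_sQ(a\circ h_s)$ and $T_sQ(a)Q(b)\approx T_sQ(ab)$.
\item If $a=0$ on $\supp H_\beta$ for all $\beta\in S$, then $T_sQ(a)\approx T_s^SQ(a)$.
\item Let $\beta\in I_m$, and suppose that $|H_\beta|\ge c$ on $\supp a$ for a fixed $c>0$. Then the average of $T_sQ(a)$ over the single variable $t_{s,\beta}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fourier inversion and \eqref{calc2} give $\|[\omega(\Lambda/\lambda),\Op(a)]\|\le C\lambda^{-1}\|a\|_{C^N}$. So $\chi$ and $\tilde\chi$ commute with $\Op(a)$ up to negligible errors. Also $\|\Lambda^{-1/2}\tilde\chi\|\le2\eps$. Hence the remainders in \eqref{calc1} and Lemma \ref{lem_basic}(b) become negligible on multiplication by $\chi$ or $\tilde\chi$.

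(a) For fixed $j$ put $c=\sup\|a\|+e^{-jm}$. Then $b=(c^2-a^*a)^{1/2}$ is moderate, and
$$\tilde\chi\big(\Op(a)^*\Op(a)+\Op(b)^*\Op(b)\big)\tilde\chi\approx c^2\tilde\chi^2.$$
Thus $\|Q(a)\|\preceq c$, and $j$ was arbitrary.

(b) The first relation holds with $f_s$ in place of $h_s$ by Lemma \ref{lem_basic}(b), and $Q(a\circ f_s-a\circ h_s)\approx0$ by (a). The second follows from \eqref{calc1}.

For (c) and (d) write $U_s=U'e^{-itP_\beta}U''$ with $t=t_{s,\beta}$. By Lemma \ref{lem_basic}(c),
\begin{equation}\label{eq_split}
T_sQ(a)\approx\chi U'e^{-itP_\beta}\Op(a)U''\chi.
\end{equation}
If $H_\beta a=0$, then $P_\beta\Op(a)$ has moderate norm by \eqref{calc2}, and so $(e^{-itP_\beta}-1)\Op(a)\approx0$. Since $S$ has moderate size, we may remove the factors one at a time, which proves (c).

In case (d), \eqref{calc2} shows that $\Op(a)=(P_\beta\Op(a/H_\beta)+R)\Lambda^{-1}$ with $\|R\|$ moderate. The average of $e^{-itP_\beta}P_\beta$ is $\eps^{-1}\sin(\eps P_\beta)$, and $\|\Lambda^{-1}U''\chi\|\le C\eps^2$. Hence the average of \eqref{eq_split} is bounded by $\eps$ times a moderate quantity.
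\end{proof}

We record a consequence. Let $0\le\phi\le1$ be a moderate function on $Y$. Suppose that, for each $y$, at most $K$ elements $g$ of length $j\le r$ satisfy $h_gy\in\supp\phi$. Then
\begin{equation}\label{eq_row}
\begin{gathered}
\text{the row }(T_gQ(\phi))_{|g|=j}\text{ and the column }(Q(\phi)T_g)_{|g|=j}\\
\text{have norm}\preceq\sqrt K.
\end{gathered}
\end{equation}
In fact, by (b) the row is the product of the row $(Q(\phi\circ h_g^{-1}))_g$ and a diagonal matrix of contractions, up to a negligible error. Now apply (a). The column is the adjoint of the row.

\subsubsection*{Step $3$. Kernels on paths}
A \emph{kernel} of length $\ell\le r$ is a moderate family $a=(a_g)_{|g|=\ell}$ of matrix-valued functions on $X$ which does not depend on the variables of scale $m$. We put
$$\pi(a)=\sum_{|g|=\ell}T_gQ(a_g).$$
If $g=l_\ell\cdots l_1$ is the reduced word, we regard $a_g(z)$ as a function of the \emph{path} $z_0=z$, $z_i=h_{l_i}z_{i-1}$. The image of $z_i$ in $Y$ is denoted by $y_i$.

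For $0\le j\le\ell$ let $a^{(j)}(z)$ be the block matrix whose rows are indexed by the elements $g_1$ of length $\ell-j$, whose columns are indexed by the elements $g_2$ of length $j$, and whose entries are
$$a^{(j)}_{g_1,g_2}(z)=a_{g_1g_2}(h_{g_2}^{-1}z)\quad\text{if }|g_1g_2|=\ell,$$
and zero otherwise. It collects the values of $a$ on the paths with $z_j=z$. Lemma \ref{lem_rules}(b) gives
\begin{equation}\label{eq_cut}
\pi(a)\approx\sum_{g_1,g_2}T_{g_1}Q(a^{(j)}_{g_1,g_2})T_{g_2}.
\end{equation}
We define
$$\tn a=\max_j\sup_z\|a^{(j)}(z)\|.$$
Multiplying $a$ by a scalar function $\prod_i\phi_i(z_i)$ multiplies each $a^{(j)}(z)$ by diagonal matrices from the left and the right. It therefore increases $\tn a$ at most by the factor $\prod_i\sup|\phi_i|$. Likewise, restricting $a$ to the words with a prescribed letter $l_k$ does not increase $\tn a$. Lemma \ref{lem_rules}(a) gives the trivial bound
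\begin{equation}\label{eq_trivial}
\|\pi(a)\|\preceq(2d)^\ell\tn a.
\end{equation}
The quantized Haagerup inequality improves this as follows.

\begin{proposition}\label{prop_haagerup}
Fix $J\ge1$. For large $m$, and under the condition \eqref{cond}, kernels $a$ of length $\ell\le r$ satisfy
$$\E\|\pi(a)\|\preceq m^{J+1}(2d)^{r/2^J}\tn a.$$
\end{proposition}

The proof is given in Steps 4 to 6. By \eqref{eq_trivial} we may assume that $\ell>2$.

\subsubsection*{Step $4$. Paths which meet a short cycle}
Let $Z$ be the set of all $y\in Y$ with $\dist(h_cy,y)\le\rho^{3/4}$ for some cyclically reduced $c\ne1$ with $|c|\le r$. Choose moderate functions $0\le\zeta,\tilde\zeta\le1$, supported within distance $\rho$ of $Z$, with $\zeta=1$ on $Z$ and $\tilde\zeta\zeta=\zeta$.

We claim that \eqref{eq_row} applies to $\tilde\zeta$ with $K=2$. Suppose that $|g|\le r$ and $h_gy\in\supp\tilde\zeta$. Then, for some $c$ as above, $g^{-1}cg$ moves $y$ by at most $e^{Cr}\rho^{3/4}\le\rho^{1/2}$. The axis of $c$ in the Cayley tree passes through $1$, so the axis of $g^{-1}cg$ passes through $g^{-1}$. By \eqref{cond} all these axes coincide. A line in the tree contains at most two elements of a given length, which proves the claim.

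Now decompose $a$ according to the identity
$$1=\prod_{i=0}^\ell(1-\zeta(y_i))+\sum_{j=0}^\ell\zeta(y_j)\prod_{i<j}(1-\zeta(y_i)).$$
Let $b$ be the kernel belonging to the $j$-th summand. By \eqref{eq_cut}, $\pi(b)$ equals, up to a negligible error, the product of the row $(T_{g_1}Q(\tilde\zeta))$, the matrix $Q(b^{(j)})$ and the column $(Q(\tilde\zeta)T_{g_2})$. Hence $\|\pi(b)\|\preceq2\tn a$.

Call a path \emph{simple} if $\dist(y_i,y_{i'})>10\rho$ for $i\ne i'$. A path which is not simple has a vertex in $Z$. Indeed, write the subword between two close vertices as a reduced product $ucu^{-1}$ with $c$ cyclically reduced. Then $c$ moves a vertex of the path by at most $10\rho e^{Cr}\le\rho^{3/4}$.

At the cost of an additive term $2(r+1)\tn a$ we may thus assume that $a$ vanishes on all paths which are not simple.

\subsubsection*{Step $5$. Decoupling the middle letter}
Let $k=\lceil\ell/2\rceil$. Splitting $a$ into $2d$ parts, we may assume that the letter $l_k$ is fixed, say $l_k=s$ or $l_k=s^{-1}$. We say that the $i$-th step of a path is \emph{based} at $z_{i-1}$ if $l_i$ is a generator, and at $z_i$ if $l_i$ is the inverse of a generator. Let the $k$-th step be based at $z_j$. Then
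\begin{equation}\label{eq_half}
\max(j,\ell-j)\le\ell/2+1.
\end{equation}
Since the word is reduced, no other step with letter $s^{\pm1}$ is based at $z_j$.

Choose a moderate partition of unity $(\psi_\beta)_{\beta\in I_m}$ on $X$ such that $\psi_{(\alpha,i)}$ is supported over $B_\alpha(2)$ and in $\{|H_i|\ge c\}$, with a fixed $c>0$. This is possible because the $H_i$ have no common zero. Divide $I_m$ into a bounded number of classes $I'$, in each of which the balls $B_\alpha(5)$ belonging to different indices are disjoint. It is enough to estimate, for one class, the kernel $\sum_{\beta\in I'}\psi_\beta(z_j)a$.

For $\beta=(\alpha,i)$ choose a moderate function $0\le\tilde\theta_\beta\le1$, equal to one on $B_\alpha(4)$ and supported in $B_\alpha(5)$. Let $S\subset I'$ contain each index independently with probability $1/r$, and put
$$\phi_S=\frac{1-\sum_{\beta\in S}\tilde\theta_\beta}{1-r^{-1}\sum_{\beta\in I'}\tilde\theta_\beta},\qquad
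b=a\prod_{i\ne j}\phi_S(y_i).$$
We have $0\le\phi_S\le(1-1/r)^{-1}$. Hence $b$ is a kernel with $\tn b\le4\tn a$. The random variable $\phi_S(y)$ has mean one. A ball $B_\alpha(5)$ contains at most one vertex of a simple path. So, if $\psi_\beta(z_j)\ne0$, the variables $\phi_S(y_i)$, $i\ne j$, and the event $\beta\in S$ are independent. Consequently,
\begin{equation}\label{eq_decouple}
\sum_{\beta\in I'}\psi_\beta(z_j)\,a=r\,\E_S\sum_{\beta\in S}\psi_\beta(z_j)\,b.
\end{equation}

Fix $S$ and put $X_\beta=\pi(\psi_\beta(z_j)b)$ for $\beta\in S$. By Lemma \ref{lem_rules}(b), the coefficient in each term of $X_\beta$ can be moved to any vertex of the path. At a vertex $z_i$ with $i\ne j$ it vanishes on $\supp H_{\beta'}$ for all $\beta'\in S$. At $z_j$ it does so for all $\beta'\in S\setminus\{\beta\}$. We apply Lemma \ref{lem_rules}(c) to each step with letter $s^{\pm1}$, with the coefficient placed at the base of that step. This replaces $T_s$ by $T_s^{S\setminus\{\beta\}}$ in the $k$-th step and by $T_s^S$ in all others. Call the resulting operator $X'_\beta$. Then $X_\beta\approx X_\beta'$.

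Among the variables $t_{s,\beta'}$, $\beta'\in S$, only $t_{s,\beta}$ occurs in $X'_\beta$, and it occurs only in the $k$-th step. Conditionally on all remaining variables, the $X_\beta'$ are therefore independent. Their means are negligible by Lemma \ref{lem_rules}(d). Symmetrization with independent signs $\xi_\beta=\pm1$ yields
$$\E\Big\|\sum_{\beta\in S}X_\beta\Big\|\preceq2\,\E\,\E_\xi\Big\|\sum_{\beta\in S}\xi_\beta X_\beta\Big\|.$$
Here we have replaced $X'_\beta$ by $X_\beta$ again.

The noncommutative Khintchine inequality \cite{LP}, in the form \cite[Theorem 4.1.1]{Tr}, states that $d_1\times d_2$ matrices satisfy
$$\E_\xi\Big\|\sum\xi_\beta X_\beta\Big\|\le\sqrt{2\log(d_1+d_2)}\,
\max\Big\{\Big\|\sum X_\beta^*X_\beta\Big\|,\Big\|\sum X_\beta X_\beta^*\Big\|\Big\}^{1/2}.$$
Our operators act on a moderate number of copies of the range of $\tilde\chi$, whose dimension is $\eps^{-O(1)}$. Hence $\log(d_1+d_2)=O(m\log m)$. It remains to estimate the norms of the column and of the row formed by the $X_\beta$.

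\subsubsection*{Step $6$. Halving the length}
Define kernels $b'$ and $b''$ of lengths $j$ and $\ell-j$ by
$$b'_{g_2}(z)=\big(b^{(j)}_{g_1,g_2}(h_{g_2}z)\big)_{g_1},\qquad
b''_{g_1}(z)=\big(b^{(j)}_{g_1,g_2}(z)\big)_{g_2}.$$
The first is a column of blocks, the second a row of blocks. Up to zero rows and columns, $b'^{(i)}=b^{(i)}$ and $b''^{(i)}=b^{(j+i)}$. Therefore $\tn{b'},\tn{b''}\le\tn b$. Both kernels vanish on paths which are not simple.

If $g$ and $g'$ have length at most $r$, and both $h_gy$ and $h_{g'}y$ lie in $B_\alpha(4)$, then $g'^{-1}g$ moves $y$ by at most $\rho^{1/2}$. A cyclic subgroup contains at most $4r+1$ elements of length $\le2r$. So, by \eqref{cond}, the estimate \eqref{eq_row} applies to $\theta_\alpha$ with $K=4r+1$. Since $\theta_\alpha\psi_\beta=\psi_\beta$, we obtain from \eqref{eq_cut} the two factorizations
$$X_\beta\approx\big(T_{g_1}Q(\theta_\alpha)\big)_{g_1}\,Q(\psi_\beta)\,\pi(b'),\qquad
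X_\beta\approx\pi(b'')\,Q(\psi_\beta)\,\big(Q(\theta_\alpha)T_{g_2}\big)_{g_2},$$
with a row as first factor on the left and a column as last factor on the right. As $\sum\psi_\beta^2\le1$, the column and the row formed by the $Q(\psi_\beta)$ have norm $\preceq1$. Hence
\begin{align*}
\Big\|\sum X_\beta^*X_\beta\Big\|^{1/2}&\preceq\sqrt{4r+1}\,\|\pi(b')\|,\\
\Big\|\sum X_\beta X_\beta^*\Big\|^{1/2}&\preceq\sqrt{4r+1}\,\|\pi(b'')\|.
\end{align*}

The product of all factors lost in Steps 5 and 6 is $O(r^{3/2}\sqrt{m\log m})$, which is less than $m$ for large $m$. In view of \eqref{eq_half} we have shown that
$$\E\|\pi(a)\|\preceq m\,\sup_{a'}\E\|\pi(a')\|.$$
Here $a'$ runs over a uniformly moderate family of kernels of length at most $\ell/2+1$, which vanish on non-simple paths and satisfy $\tn{a'}\le\tn a$.

We apply this inequality at most $J$ times, until the length is at most $r/2^J+2$, and then use \eqref{eq_trivial}. Since $J$ is fixed, all errors remain negligible. Adding the contribution of Step 4 we obtain Proposition \ref{prop_haagerup}.\hfill$\Box$

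\subsubsection*{Step $7$. Proof of \eqref{eq_upper}}
Put $A=D^*D$, $\Theta=\sup_z\|\sigma_z(D)\|$, and let $\Pi_m$ be the spectral projection of $\Lambda$ for the interval $[\eps_m^{-3},\eps_m^{-4}]$. We first show that
\begin{equation}\label{eq_loc}
\|A\|_\ess\le\limsup_{m\to\infty}\|\Pi_mA\Pi_m\|.
\end{equation}
Let $E_j$ be the spectral projection for $[2^j,2^{j+1}[$, and $E_j^K=E_j+\dots+E_{j+K-1}$. As $A$ is bounded on $\cH^{\pm1}$, we have $\|E_iAE_j\|\le C2^{-|i-j|}$. Therefore
$$\frac1K\sum_jE_j^KAE_j^K=\sum_{i,j}\Big(1-\frac{|i-j|}K\Big)_+E_iAE_j$$
differs from $A$ by $O(1/K)$ in norm. Considering quadratic forms, we find
$$\|A\|_\ess\le\limsup_j\|E_j^KAE_j^K\|+O(1/K).$$
For fixed $K$ and large $j$, the projection $E_j^K$ is dominated by some $\Pi_m$. This proves \eqref{eq_loc}.

Let $\ell_0\ge1$ bound the length of the group elements occurring in $A$, and let $p=\lfloor r/\ell_0\rfloor$. Denote by $b_g^f$, $|g|\le r$, the coefficients of the symbol of $A^p$. Let $b_g^h$ be given by the same formulae with the action $h$ in place of $f$. These functions are moderate, and the supremum of $|b^f_g-b^h_g|$ is negligible. The $b^h_g$ with $|g|=\ell$ form a kernel $b_\ell$.

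By \eqref{calc1} and Lemma \ref{lem_basic}, $(A^p-\sum U_g\Op(b_g^f))\Lambda^{1/2}$ has moderate norm. Moreover, an operator $V$ with moderate norms on $\cH^{1}$ and $\cH^{-1}$ satisfies $\chi V\Pi_m\approx V\Pi_m\approx\tilde\chi V\Pi_m$. The reason is that $\chi=\tilde\chi=1$ on the spectral interval $[2\eps^{-2},\eps^{-5}]$. So we may insert these cutoffs between any two factors, and we get
\begin{equation}\label{eq_power}
A^p\Pi_m\approx\sum_{\ell=0}^r\pi(b_\ell)\Pi_m.
\end{equation}

Next we bound $\tn{b_\ell}$. The matrix entry of $\sigma_z(A^p)$ in row $g_1$ and column $g_2^{-1}$ is $b^f_{g_1g_2}(f_{g_2}^{-1}z)$. Compress this matrix to $|g_1|=\ell-j$ and $|g_2|=j$. The pairs for which $g_1g_2$ is not reduced are those where $g_1$ and $g_2^{-1}$ end in the same letter. They form a block diagonal part of the compression. Removing it, we obtain $b_\ell^{(j)}(z)$ up to a negligible error. Hence
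\begin{equation}\label{eq_flat}
\tn{b_\ell}\preceq2\Theta^{2p}.
\end{equation}

Given $\eta>0$, choose $J$ with $2^{-J}\log(2d)<\eta$. Since $\log m=o(r)$, Proposition \ref{prop_haagerup} gives $\E\|\pi(b_\ell)\|\le e^{\eta r}\tn{b_\ell}+\kappa_m$ for large $m$, with a negligible sequence $\kappa_m>0$. By Markov's inequality, the probability that \eqref{cond} holds and
$$\|\pi(b_\ell)\|>e^{\eta r}\big(e^{\eta r}\tn{b_\ell}+\kappa_m\big)\quad\text{for some }\ell\le r$$
is at most $(r+1)e^{-\eta r}$. This is summable in $m$. The Borel-Cantelli lemma, Jensen's inequality, \eqref{eq_power} and \eqref{eq_flat} now show that almost surely, for all large $m$,
$$\|\Pi_mA\Pi_m\|^p\le\|\Pi_mA^p\Pi_m\|\le2(r+1)e^{2\eta r}\Theta^{2p}+e^{-m}.$$
Take $p$-th roots and use \eqref{eq_loc}. It follows that $\|D\|_\ess^2\le e^{2\eta\ell_0}\Theta^2$. Letting $\eta\to0$ along a sequence completes the proof of Theorem \ref{thm_main}.\hfill$\Box$

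\section{Spectral Gaps and Ergodicity}\label{sect_gap}

The trajectory symbol of the averaging operator
$$\mathsf M=\frac1{2d}\sum_s(U_s+U_s^*)$$
is the Markov operator of the simple random walk on $\F$, whose spectrum was determined by Kesten \cite{Ke}.

\begin{theorem}\label{thm_gap}
Almost surely:
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item The essential spectrum of $\mathsf M$ is $[-\sqrt{2d-1}/d,\sqrt{2d-1}/d]$.
\item In case {\rm(III)}, with $M$ connected, the action of $\F$ on $M$ is ergodic. Hence $1$ is a simple isolated eigenvalue of $\mathsf M$ on $L^2(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm_main}. For (b) we write $f_1,f_2$ for the first two generators and identify sets which differ by a null set. By (a), the space $L$ of invariant $L^2$-functions is finite-dimensional, so there are only finitely many invariant sets. Moreover, there is a random constant $C_0$ with
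\begin{equation}\label{eq_gap}
\dist(v,L)\le C_0\max_s\|v\circ f_s-v\|,\qquad v\in L^2(M).
\end{equation}

{\em Step} 1. Fix $\beta$ and all variables except $t=t_{s_1,\beta}$. The pairs $(t,E)$, where $E$ is invariant for the value $t$, form a subset of a separable metric space. Only countably many of them are isolated. By Fubini's theorem the following therefore holds almost surely, for every $\beta$ and every invariant set $E$: There are values $t^{(j)}\ne t$ tending to $t$, and sets $E_j\to E$ in measure, such that $E_j$ is invariant for the value $t^{(j)}$. (The finitely many invariant sets can be enumerated by Borel functions of the sample, so the event in question is analytic and hence measurable.)

{\em Step} 2. Let $E$ be invariant, and let $y$ be a point such that neither $y$ nor $f_1y$ is periodic for $f_2$. We show that the indicator function $1_E$ is constant near $y$.

Fix an integer $K\ge64C_0^2$. For large $m$ choose $\alpha$ with $\dist(y,y_\alpha)\le\rho_m$, and put $B=B_\alpha(5)$. If $m$ is large enough, the first $K$ iterates of $B$ under $f_2$ are disjoint, and so are those of $f_1B$. Take $\beta=(\alpha,i)$ and apply Step 1. The modified generator $f_1^{(j)}$ agrees with $f_1$ outside $B$.

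The function $v=1_{E_j}-1_E$ is invariant under all generators except the first. In particular, its norms in $L^2(B)$ and $L^2(f_1B)$ are at most $K^{-1/2}\|v\|$. The function
$$v\circ f_1-v=1_{E_j}\circ f_1-1_{E_j}\circ f_1^{(j)}$$
vanishes outside $B$, so its norm is at most $2K^{-1/2}\|v\|$. By \eqref{eq_gap}, $\dist(v,L)\le\|v\|/4$. On the other hand, $L$ is spanned by finitely many bounded functions, and $v$ is carried by a set whose measure tends to zero. So the projection of $v$ to $L$ has norm $o(\|v\|)$. We conclude that $E_j=E$ for large $j$.

Write $f_1=f'\circ\varphi_\beta^t\circ f''$. Since $E$ is invariant under both $f_1$ and $f_1^{(j)}$, the set $E'=f''E$ is invariant under $\varphi_\beta^{t^{(j)}-t}$ for all large $j$. It is then invariant under the whole flow $\varphi_\beta^\tau$. The factors with indices $(\alpha,1),\dots,(\alpha,q)$ are consecutive in \eqref{eq_U}, so $E'$ is the same set for all $i$. The corresponding vector fields span the tangent space on $B_\alpha(3)$. Hence $1_{E'}$ is constant there. As $f''$ moves points by less than $\rho_m$, $1_E$ is constant on $B_\alpha(2)$, a neighborhood of $y$.

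{\em Step} 3. The set of points near which $1_E$ is constant is open and invariant. It meets every orbit. Indeed, for any $y$, at most one integer $l$ makes $f_1^ly$ periodic for $f_2$. Otherwise $y$ would be fixed by two noncommuting elements of the form $s_1^{-l}s_2^ks_1^l$, contrary to Proposition \ref{prop_fixed}(a). So Step 2 applies to some point of the orbit of $y$. Thus $1_E$ is locally constant on $M$, and hence constant.
\end{proof}

\begin{corollary}
Let $M$ be closed and connected, of dimension at least two, with a volume form, and let $d\ge2$. In the space of $d$-tuples of smooth volume preserving diffeomorphisms, those which are ergodic and have a spectral gap in $L^2(M)$ are dense. The ergodic tuples form a residual set.
\end{corollary}

\begin{proof}
Density follows by letting $m_0\to\infty$. Ergodicity means that $\inf_j\|(\frac{1+\mathsf M}2)^ju\|=0$ for all $u$ in a countable dense set of functions of mean zero. This is a $G_\delta$ condition.
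\end{proof}

\section{The Noncommutative Residue and Strong Convergence}\label{sect_res}

We return to $\R^n$ and case (IV). The maps $f_g$ preserve the normalized surface measure $dS$ on $S^{2n-1}$. Hence
$$\tau(D)=\int_{S^{2n-1}}a_1\,dS$$
is a trace, where $a_1$ is the principal symbol of the coefficient of $D$ at the identity of $\F$. Up to a constant it is the noncommutative residue of $DH_0^{-n}$ localized at the identity, see \cite{BN} and \cite[Section 5]{SS}.

\begin{theorem}\label{thm_res}
In case {\rm(IV)} the following holds almost surely.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item $\tau$ extends to a faithful trace on $\overline\scrA/\cK$. In particular,
$$\|D\|_\ess=\lim_{j\to\infty}\tau\big((D^*D)^j\big)^{1/2j}.$$
For selfadjoint $D$, the essential spectrum is the support of the probability measure with moments $\tau(D^j)$.
\item Assume that all $w_s$ vanish. Then $U$ restricts to a representation $\pi_k$ on the $k$-th eigenspace of $H_0$, and
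$$\lim_{k\to\infty}\|\pi_k(x)\|=\|\lambda(x)\|\qquad\text{for all }x\in\C[\F],$$
where $\lambda$ is the regular representation.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The conditional expectation of $C(X)\rtimes_r\F$ onto $C(X)$ is faithful, and $dS$ has full support. So $\tau$ is faithful by Theorem \ref{thm_main}. The remaining assertions hold for every faithful tracial state.

(b) The Weyl symbols of the $P_\beta$ are invariant under the flow of the harmonic oscillator. Hence the $P_\beta$ commute with $H_0$, as do the $R_g$. Thus $U(x)$ is block diagonal with finite-dimensional blocks, and Theorem \ref{thm_main} gives
$$\limsup_k\|\pi_k(x)\|=\|U(x)\|_\ess=\|\lambda(x)\|.$$
Along any subsequence, the upper limit is then a nonzero $C^*$-seminorm on $C_r^*(\F)$. Since this algebra is simple \cite{Po}, the seminorm equals $\|\lambda(x)\|$.
\end{proof}

\begin{remark}
In case (IV) the operator $1-\mathsf M$ is almost surely Fredholm. Its symbol is not invertible in the full crossed product, since it annihilates the constants in $L^2(X,dS)$. So ellipticity in the sense of \cite{SSS} is strictly stronger than the Fredholm property. The example \eqref{eq_D0} with $g_s\in\SO(n)$ shows that Theorems \ref{thm_main} and \ref{thm_res} fail without a perturbation.
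\end{remark}

\section{Appendix}

\subsection*{Almost fixed points}
We prove Proposition \ref{prop_fixed}. Put $\nu=\dim Y\ge1$.

A \emph{graph} is finite and connected, with oriented edges labeled by the generators. It is \emph{folded} if distinct edges with the same label have neither the same source nor the same target. A label preserving map out of a folded graph is an immersion, and so is injective on fundamental groups \cite{St}. The \emph{rank} of a graph is that of its fundamental group.

A \emph{bicycle} is a folded graph of rank two without vertices of degree one. An \emph{arc} is a path between vertices of degree at least three whose interior vertices have degree two. A graph of rank $k\ge2$ without vertices of degree one consists of at most $3k-3$ arcs. In particular, there are at most $C^r$ bicycles with at most $r$ edges.

A \emph{$\delta$-realization} of a graph assigns to each vertex $v$ a point $y_v\in Y$ such that $\dist(f_sy_v,y_{v'})\le\delta$ for every edge from $v$ to $v'$ with label $s$. It is \emph{$m$-separated} if distinct vertices are at distance at least $20\rho_m$.

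\begin{lemma}\label{lem_prob}
Let $\Gamma$ be a folded graph with $V$ vertices and $E$ edges, and let $\delta\le\rho_m$. The probability that $\Gamma$ has an $m$-separated $\delta$-realization is at most
$$C^{V+E}\delta^{-\nu V}(\delta/\eps_m)^{\nu E}.$$
If the position of one vertex is prescribed, $V$ may be replaced by $V-1$ in the power of $\delta$.
\end{lemma}

\begin{proof}
Move the free vertices to the points of a fixed $\delta$-net with $O(\delta^{-\nu})$ elements. We obtain a $C\delta$-realization whose points are at least $18\rho_m$ apart. It suffices to show that a given configuration of this kind is a $C\delta$-realization with probability at most $(C\delta/\eps_m)^{\nu E}$.

For each vertex $v$ choose $\alpha(v)$ at scale $m$ with $\dist(y_v,y_{\alpha(v)})\le\rho_m$. To an edge with source $v$ and label $s$ attach the $q$ variables $t_{s,(\alpha(v),i)}$. As $\Gamma$ is folded, different edges receive different variables. Condition on all other variables.

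The factors of scales $\ge m$ move points by less than $\rho_m$. Hence $f_sy_v$ does not depend on the variables attached to other edges, and the conditions for different edges are independent. Moreover, the $q$ flows attached to our edge act at a point of $B_{\alpha(v)}(2)$, where they agree with the flows of $H_1,\dots,H_q$. Their vector fields span $TY$. If $m_0$ is large, it follows that the endpoint is a uniformly bi-Lipschitz function of $\nu$ of the times when the others are fixed. The remaining factors of $f_s$ form a uniformly bi-Lipschitz map. So $f_sy_v$ lies in a given ball of radius $C\delta$ with probability $O((\delta/\eps_m)^\nu)$.
\end{proof}

\begin{lemma}\label{lem_fold}
Let a graph with at most $r$ vertices have a $\delta$-realization. Fold it, possibly after first identifying two vertices whose points are at distance at most $\delta$. The resulting folded graph has a $C^r\delta$-realization.
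\end{lemma}

\begin{proof}
Identify two vertices at distance at most $\delta$, and keep one of the two points. As the $f_s^{\pm1}$ are uniformly Lipschitz, this gives a $C\delta$-realization. If two edges with the same label have a common source or target, their other endpoints are $C\delta$-close. So each fold is again an identification of this kind. There are fewer than $r$ identifications.
\end{proof}

{\em Proof of Proposition {\rm\ref{prop_fixed}(b)}.} Fix $y\in Y$. If $f_gy=y$ for some $g\ne1$, the path of $g$ from $y$ spans a folded graph with $E\ge V$. It has a $0$-realization with one vertex at $y$, which is $m$-separated for some $m$. For a given graph and a given $m$ this has probability zero, as we see by letting $\delta\to0$ in Lemma \ref{lem_prob}. So almost surely the points of a countable dense subset of $Y$ have trivial stabilizers. Since $X\to Y$ is open, the assertion follows.\hfill$\Box$

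\medskip
{\em Proof of Proposition {\rm\ref{prop_fixed}(a)}.}

{\em Step} 1. A bicycle has $E=V+1$. By Lemma \ref{lem_prob}, the probability that some bicycle with at most $r$ edges has an $m$-separated $\eps_m^{2r}$-realization is at most $(C\eps_m^\nu)^r$. This is summable over $r\ge1$ and large $m$. So almost surely there is an $m_1$ such that no such realization exists for any $m\ge m_1$ and any $r$.

Let $r\ge m_1$ be large, and put
\begin{gather*}
J_1=\lceil\log_{6/5}r\rceil,\qquad J_2=2\lceil\log_2r\rceil+2,\qquad J=J_1J_2,\\
k_j=r^{3(J-j)+1},\qquad\delta_j=\eps_{k_j}^{2r},\qquad0\le j\le J.
\end{gather*}
The $\delta_j$ increase, and $\log\log(1/\delta_0)=O(\log^3r)$. Moreover, $20\,C^r\rho_{k_j}\le\delta_{j+1}$ with the constant of Lemma \ref{lem_fold}.

Suppose that a bicycle $\Gamma$ with at most $r$ edges has a $\delta_j$-realization, $j<J$. It is not $k_j$-separated. By Lemma \ref{lem_fold} there is a surjective, non-injective immersion of $\Gamma$ onto a folded graph with a $\delta_{j+1}$-realization. This graph has rank at least two and no vertex of degree one.

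{\em Step} 2. We claim that no bicycle with at most $r$ edges has a $\delta_0$-realization. Assume the contrary, and let $e_j$ be the least number of edges of a bicycle with a $\delta_j$-realization. Then $r\ge e_0\ge e_1\ge\dots\ge2$. By the choice of $J_1$ there is a $j\le J-J_2$ with
\begin{equation}\label{eq_stable}
e_{j+J_2}>\tfrac56\,e_j.
\end{equation}
Starting from a bicycle $\Gamma_0$ with $e_j$ edges and a $\delta_j$-realization, Step 1 produces surjective, non-injective immersions
$$\Gamma_0\to\Gamma_1\to\dots\to\Gamma_{J_2},$$
where $\Gamma_i$ has a $\delta_{j+i}$-realization. To justify the iteration we check that each $\Gamma_i$ is a bicycle. Otherwise it contains a subgraph of rank three without vertices of degree one. Deleting the longest of its at most six arcs leaves a component of rank at least two. This contains a bicycle with at most $\frac56e_j$ edges, contradicting \eqref{eq_stable}.

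The longest arc of $\Gamma_{J_2}$ contains at least a third of its edges. The composite immersion is a covering over the interior of this arc. If the degree were at least two, we would have $e_j\ge\frac43e_{j+J_2}$, again contradicting \eqref{eq_stable}. So an edge of this arc has exactly one preimage in each $\Gamma_i$. Delete the interior of that preimage and call the result $\Gamma_i^\circ$. It has one or two components, each of rank one.

The maps $\Gamma_i^\circ\to\Gamma_{i+1}^\circ$ are still surjective, non-injective immersions. An immersion between connected graphs of rank one maps the cycle onto the cycle. If it does so with degree one, it is injective, as one sees by lifting it to the universal covering trees. Hence at each step either two components merge, which happens at most once, or the length of a cycle is at least halved. The product of the lengths of the cycles is at most $r^2$ and never increases. Therefore $J_2\le2\log_2r+1$. This contradiction proves the claim.

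{\em Step} 3. Suppose that two noncommuting elements of length at most $r$ move a point $y$ by at most $\delta=\exp(-\exp(\log^4r))$. The wedge of the two cycles labeled by these words has a $C\delta$-realization. Fold it and remove the hanging trees. Two noncommuting elements generate a free group of rank two, so the result is a bicycle with at most $2r$ edges. By Lemma \ref{lem_fold} it has a $C^{2r+1}\delta$-realization. For large $r$ this contradicts Step 2, applied with $2r$ in place of $r$.\hfill$\Box$

\end{document}
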